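# Statistical methods for matched case-control biomarker data without a calibration sample

Claude

*Autonomous unpublished manuscript*

## Summary

Pooled analyses of nested case-control studies correct for laboratory error by re-assaying stored specimens. We show that the matched sets can themselves supply the correction. Each subject is measured once. The error distribution is unknown and may be nonlinear and heteroscedastic, the relative risk is an unknown function of a continuous exposure and covariates, and the baseline risk varies freely over strata that need not be observed. Under completeness, range and irreducibility conditions, we prove that the distribution of the true relative risk is identified with no validation data, replicate or instrument. A monotone dose-response curve and the error distribution are then identified up to the scale of the assay. With three controls per case, or one control and recorded strata, irreducibility is equivalent to a connectedness property of the strata. For exposures with finitely many levels, it is necessary as well as sufficient. We also give a consistent nonparametric estimator. For additive errors of unknown distribution, we obtain a $\sqrt n$-consistent, asymptotically normal estimator of the log relative risk from matched pairs alone.

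*Keywords:* Biomarker; Calibration; Conditional logistic regression; Identification; Measurement error; Nested case-control study.

## 1. Introduction

Consortia combine nested case-control studies to learn how disease risk depends on a biomarker. The contributing laboratories measure the biomarker with different errors, so a subset of controls is usually re-assayed at a reference laboratory (Gail and others, 2016). Sloan and Wang (2019) developed aggregated and two-stage analyses for this design. Their methods treat the reference value as the truth, assume a linear calibration model, and are approximately unbiased when the effect or the error is small. Later work allowed spline dose-response curves (Wu and others, 2019) and error in the reference laboratory (Sloan and others, 2021).

All of these methods require a second measurement. The usual corrections for matched data likewise need outside information on the error (Armstrong and others, 1989; McShane and others, 2001). Such information can be hard to obtain. Specimens run out, and a second assay of the same specimen says nothing about how far it lies from the subject's long-term level. It is therefore important to know what the original measurements determine on their own.

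Two routes to identification without validation data are well established. The first uses an instrument. Hu and Schennach (2008) treated general errors in this way, and Manuel and others (2021) treated a misclassified binary exposure in matched studies. Matching factors are not instruments, since they are chosen for their association with disease. The second route restricts the error to be additive and exploits nonnormality, nonlinearity or heteroscedasticity (Reiersøl, 1950; Lewbel, 2012; Schennach and Hu, 2013). The closest result of this kind is that of Ben-Moshe and others (2017), who replace the exclusion restriction by additivity of the regression in observed covariates. We know of no earlier result that identifies a continuous dose-response curve from matched sets with an unspecified error mechanism.

A simple calculation shows why matching helps. Suppose the exposure is normal within each stratum, the log relative risk is $\beta x$, and the error is additive with variance $\tau^2$. The mean case-control difference in stratum $u$ is then $\beta\{\mathrm{Var}(W\mid u)-\tau^2\}$, where $W$ is the measurement. If the strata differ only in location, $\beta$ and $\tau^2$ cannot be separated. If they also differ in spread, both are determined.

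Our general argument starts from the fact that the exposure distribution of cases is that of controls weighted by the relative risk (Satten and Kupper, 1993). Removing the weight makes the case exchangeable with its controls, and we ask when this can be done in only one way. In finite dimensions, this is the question of whether a form is determined by the span of its partial derivatives, which is answered by the center of the form (Harrison, 1975; Huang and others, 2020). We prove a Hilbert space version by Schur's lemma and use the positivity of the stratum distribution to obtain explicit criteria.

In this paper, Section 2 gives the identification theorems and estimators, Section 3 verifies the conditions in examples, and Section 4 discusses the results. Proofs are in Section 5.

## 2. Methods

### 2.1 Model and observed moments

We first consider one study with $m$ controls per case. Let $U$, with law $\pi$, be the stratum of a matched set. It comprises everything that the members share, such as age, event time or family. Only $V=v(U)$ is observed, and $V$ may be constant. We say that the strata are *recorded* if $V=U$. All variables take values in standard Borel spaces.

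Let $X_i$ be the true exposure of subject $i$, $Z_i$ a vector of error-free covariates, and $W_i$ the measurement. Subject $0$ is the case. Given $U=u$, the subjects are independent and

$$
(X_i,Z_i)\sim F_u\quad(1\le i\le m),\qquad (X_0,Z_0)\sim \frac{r(x,z)\,F_u(dx,dz)}{M(u)},\qquad M(u)=\int r\,dF_u. \tag{2.1}
$$

This is the retrospective form of conditional logistic regression with linear predictor $\log r(x,z)$ and arbitrary stratum intercepts. Under incidence density sampling, $r$ is the relative risk.

Given the stratum and all exposures and covariates, the $W_i$ are independent with laws $K(\cdot\mid X_i,Z_i)$. Thus the error is nondifferential and the same assay is used in every stratum. We observe $n$ independent copies of $(V,W_0,Z_0,\dots,W_m,Z_m)$. A *model* is a choice of $(\pi,v,F,r,K)$.

We scale $r$ so that $\nu(du)=\pi(du)/M(u)$ is a probability measure. Write $\bar E$ for expectation when $U\sim\nu$, $(X,Z)\mid U\sim F_U$ and $W\sim K(\cdot\mid X,Z)$. Let $R=r(X,Z)$, so that $\bar E[R]=1$, and let $R_i=r(X_i,Z_i)$. Throughout Sections 2.1–2.5, all models satisfy two conditions.

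- **(C1)** The function $r$ is bounded away from zero and infinity.
- **(C2)** The assay is complete: if $\varphi$ is square integrable and $\bar E[\varphi(X,Z)\mid W,Z]=0$, then $\varphi(X,Z)=0$ almost surely.

Condition (C2) holds if the assay maps distinct exposure distributions to distinct measurement distributions. For a bounded exposure, this includes Poisson counts, additive errors with a finite moment generating function, and any one-to-one transformation of these measurements.

For bounded $g$, define the functions of the stratum

$$
p_g=\bar E[g(W,Z)\mid U],\qquad q_g=\bar E[R\,g(W,Z)\mid U].
$$

By (2.1), the observed moments are

$$
E\Big[h(V)\prod_{i=0}^m g_i(W_i,Z_i)\Big]=\int h(V)\,q_{g_0}\,p_{g_1}\cdots p_{g_m}\,d\nu. \tag{2.2}
$$

Let $H$ be the closure of $\{p_g\}$ in $L^2(\nu)$, and let $\Pi$ be the orthogonal projection onto $H$. Lemma 1 in Section 5.1 shows that $H$ is also the closure of the stratum means $u\mapsto\int\varphi\,dF_u$. It therefore does not depend on the assay.

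### 2.2 Calibration from the matched sets

For each product $a=h(V)p_{g_2}\cdots p_{g_m}$ with bounded $h$ and $g_i$, define a bounded self-adjoint operator on $H$ by

$$
L_af=\Pi(af).
$$

When $m=1$, the products are just $a=h(V)$. We call the design *irreducible* if the only closed subspaces invariant under every $L_a$ are $\{0\}$ and $H$. Section 2.3 translates this into conditions on the strata.

We also need one of two range conditions. They resemble the bridge conditions of proximal inference (Miao and others, 2018).

- **(B1)** For every integer $k\ge1$, there is a square integrable $f_k$ with $\bar E[f_k(U)\mid X,Z]=R^k$.
- **(B2)** For every integer $k\ge1$, there is a square integrable $g_k$ with $\bar E[g_k(W,Z)\mid X,Z]=R^k$.

Condition (B1) does not involve the assay, and (B2) involves the strata only through integrability. The functions $f_k$ and $g_k$ need not be known. Finally, the strata are *complete* if $\bar E[\varphi(X,Z)\mid U]=0$ implies $\varphi(X,Z)=0$ for square integrable $\varphi$.

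**Theorem 1.** *Suppose $m\ge2$, or suppose $m\ge 1$ and the strata are recorded. Let $\mathcal M$ be a model with an irreducible design, and let $\mathcal M'$ be any model with the same observed law. Assume either that $\mathcal M$ satisfies (B1), or that $\mathcal M$ satisfies (B2) and the strata of $\mathcal M'$ are complete.*

*(a) The law of $(R_0,Z_0)$ is the same under the two models.*

*(b) If $r(\cdot,z)$ is one-to-one for every $z$ in $\mathcal M$, the laws of $(R_0,Z_0,W_0)$ and $(R_1,Z_1,W_1)$ are also the same under the two models.*

Irreducibility and the range condition are required only of the true model. Under (B1), the competing model may have any exposure space, any strata and any complete assay. Part (a) identifies the distribution of true relative risks whatever the shape of $r$.

### 2.3 Number of controls

We call the strata *connected* if there is no set $A$ with $0<\pi(A)<1$ and $1_AH\subseteq H$. Equivalently, the strata cannot be split into two groups in such a way that every linear relation $\int f(u)F_u\,\nu(du)=0$, with $f\in L^2(\nu)$, holds in each group separately. Connectedness depends on neither the assay nor the dose-response curve.

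**Theorem 2.** *(a) If $m\ge3$, or if the strata are recorded, the design is irreducible if and only if the strata are connected.*

*(b) If $m\ge2$, $\dim H\ge3$, and every nonconstant $p_g$ has absolute skewness at most $\eta<1/\sqrt2$ under $\nu$, the design is irreducible.*

By part (a), three controls with unobserved strata give the same criterion as recording the strata or taking any larger number of controls. The next result shows that irreducibility is the exact condition in the finite case.

**Theorem 3.** *Suppose there are no covariates, $X$ takes $d\ge2$ values, and $W$ takes finitely many values. Suppose $r$ has $d$ distinct values and the matrix $K$ has positive entries and rank $d$. Suppose also that the probability vectors $F_u$ have entries bounded away from zero and do not lie almost surely in a proper subspace of $\mathbb R^d$. For any $m\ge1$ and any $V$, the law of $(R_0,W_0)$ is identified if and only if the design is irreducible.*

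If $m=1$ and $V$ has at most two values, every $L_a$ is a linear combination of the identity and one fixed self-adjoint operator, so identification fails. The same happens if $m=2$, $d=2$ and $V$ is constant. Yet for a binary exposure the strata are connected as soon as $F_U$ takes at least three values. Hence the number three in Theorem 2(a) cannot be lowered.

The constant in Theorem 2(b) is also sharp. Three linearly independent strata of equal $\nu$-probability have maximal skewness $1/\sqrt2$ and give a reducible design.

### 2.4 Dose-response curves, interactions and pooling

**Corollary 1.** *Assume the conditions of Theorem 1. In both models, suppose that $r(\cdot,z)$ is one-to-one for every $z$, that $W$ is integrable, and that $E[W\mid X,Z]=\tau(X)$ for an unknown strictly increasing $\tau$. Then the laws of $(\tau(X),Z,R,W)$ among cases and among controls are identified. If $\tau(x)=x$, then $r$ and $K$ are identified almost everywhere.*

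Indeed, $(R,Z)$ and $(X,Z)$ generate the same $\sigma$-field, so $\tau(X)=E[W\mid R,Z]$, and Theorem 1(b) applies.

Percentiles are unchanged by $\tau$. Each study therefore identifies the relative risk as a function of the percentile of *true* exposure, whatever its laboratory's calibration curve. Since $r$ may depend on $z$ arbitrarily, this includes exposure-covariate interactions.

Now consider several studies that satisfy these conditions, without covariates. Suppose they share a continuous, strictly monotone $r$ on an interval. Suppose one study has an unbiased assay and exposures with full support, so that it identifies $r$.

In any other study $s$, we have $R=c_sr(X)$ for a single unknown constant $c_s$, and the joint law of $(R,W)$ is identified. The mean of $X=r^{-1}(R/c_s)$ among controls is strictly monotone in $c_s$. That one mean therefore determines the study's entire error distribution $K_s$, and no paired measurements are needed.

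### 2.5 Parameter estimation

Let $X\in[0,1]$ and $m\ge2$, with no covariates and constant $V$. Write $\rho$ for the bounded Lipschitz metric on probability measures. Let $\mathcal K$ be a set of pairs $(r,K)$ such that:

- each $r$ is continuous, positive and strictly monotone, and is here rescaled so that $r(0)=1$;
- each $K(\cdot\mid x)$ is $\rho$-continuous in $x$ and has mean $x$, and $K$ is injective on finite signed measures;
- $\mathcal K$ is compact under uniform convergence in $x$.

We leave the strata unrestricted by letting $\pi$ range over all laws of a random probability measure $F$ on $[0,1]$. Let $(\hat r,\hat K,\hat\pi)$ minimize the $\rho$-distance between the empirical and model laws of $(W_0,\dots,W_m)$.

**Proposition 1.** *Suppose the true $(r,K)$ is in $\mathcal K$, the design is irreducible, (B1) holds, and $X_1$ has support $[0,1]$. Then, almost surely,*

$$
\sup_x|\hat r(x)-r(x)|\to0,\qquad \sup_x\rho\{\hat K(\cdot\mid x),K(\cdot\mid x)\}\to0.
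$$

### 2.6 Matched pairs with additive error

Under additive error, one control can suffice without recorded strata, and the parametric rate is attainable. Let $X\in\mathbb R^d$, $r(x)\propto\exp(\beta^Tx)$ and

$$
W_i=X_i+B_U+\varepsilon_i,\qquad i=0,1.
$$

Here $B_U$ is an unknown batch effect shared by the pair, and $X_i^*=X_i+B_U$ is bounded. The errors are independent and identically distributed, and are independent of $(U,X_0,X_1)$. Their moment generating function is unknown and finite everywhere. Define

$$
\ell(s,t)=\log E\exp(s^TW_0+t^TW_1),\qquad C(s,t)=\partial_s\partial_t^T\ell(s,t).
$$

Thus $C(s,t)$ is the case-control covariance under the weights $\exp(s^TW_0+t^TW_1)$. Let $\hat C$ be the corresponding weighted sample covariance, and let $\mathcal D=[-1,1]^{2d}$. For a compact set $\Theta$ with $\beta$ in its interior, put

$$
\hat\beta=\arg\min_{b\in\Theta}\int_{\mathcal D}\big\|\hat C(t-b,s+b)^T-\hat C(s,t)\big\|^2\,ds\,dt,
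$$

where the norm is the Frobenius norm. The following condition involves only the observed law.

- **(N)** There is no $\delta\ne0$ such that $C(s+\lambda\delta,t-\lambda\delta)$ is constant in $\lambda$ for all $s,t$.

For a scalar exposure, (N) says that $C(s,t)$ is not a function of $s+t$ alone.

**Theorem 4.** *(a) The identity $C(s,t)=C(t-b,s+b)^T$, for all $s,t$, holds at $b=\beta$. It holds at no other $b$ if and only if (N) holds.*

*(b) Under (N), $\sqrt n(\hat\beta-\beta)$ converges in law to $N(0,G^{-1}\mathrm{Var}(\psi)G^{-1})$, with $G$ and $\psi$ given in (5.4).*

Suppose laboratories differ in their offsets and error distributions. The study-specific estimates $\hat\beta$ can then replace the first stage of the two-stage approach, with no re-assay. If a laboratory also multiplies a scalar exposure by an unknown $b_s$, its study estimates $\beta/b_s$.

## 3. Examples

### 3.1 Strata differing in location and spread

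Let $U=\theta=(\theta_1,\theta_2)$, and let $F_\theta$ have density $\exp(\theta_1x+\theta_2x^2)/c(\theta)$ on $[0,1]$. Suppose $\pi$ has a positive continuous density on a connected open set.

For $f(\theta)=\int\varphi\,dF_\theta$, the function $y=cf$ solves the heat equation $\partial_2y=\partial_1^2y$. For any $f\in H$, the function $cf$ is therefore a distributional solution, and such solutions are smooth. An indicator in $H$ thus has a continuous version and is constant. Hence the strata are connected, and three controls give an irreducible design. The strata are also complete, by uniqueness of Laplace transforms.

Let $r(x)\propto e^{\beta x}$ with $\beta\ne0$. Suppose first that $\pi$ is bivariate normal. Let $w$ be the density of $\nu$ divided by $c$. A change of variables shows that (B1) holds with

$$
f_k(\theta)\propto w(\theta_1-k\beta,\theta_2)/w(\theta_1,\theta_2).
$$

This function is bounded by the exponential of an affine function, so it is square integrable. Theorem 1 then applies to *every complete assay*.

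For general $\pi$, suppose instead that $W=h(X+\varepsilon)$. Here $h$ is unknown and one-to-one, and $\varepsilon$ is an independent error with an everywhere finite moment generating function. Then (B2) holds with $g_k(W)\propto\exp\{k\beta h^{-1}(W)\}$.

### 3.2 Strata differing in shape

Let $\varphi_j$ be the orthonormal Legendre polynomials on $[0,1]$, so that $|\varphi_j|\le(2j+1)^{1/2}$. For small $c>0$, let $F_u$ have density

$$
1+c\sum_{j\ge1}j^{-2}u_j\varphi_j(x).
$$

Under $\nu$, let the $u_j$ be independent and uniformly bounded, with mean zero, variance one and absolute skewness at most $\eta<1/\sqrt2$.

The space $H$ is the closed span of $1,u_1,u_2,\dots$, and its nonconstant elements obey the same skewness bound. By Theorem 2(b), two controls give an irreducible design. Moreover, $\bar E[u_j\mid X]=cj^{-2}\varphi_j(X)$. If $r$ is infinitely differentiable, the Legendre coefficients of $r^k$ decay faster than any power of $j$, and (B1) follows. Theorem 1 therefore applies to *every smooth positive dose-response curve and every complete assay*.

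### 3.3 Matched pairs

In Section 2.6, let $d=1$ and define $\nu$ with $X^*$ as the exposure. Suppose a control has $X^*=\mu_U+\sigma_U\xi$, where $\xi$ is standardized and independent of $U$. Suppose $\mu_U$ and $\sigma_U$ are independent under $\nu$.

Under $\nu$, two independent draws from the same stratum have joint cumulants satisfying

$$
\kappa_{22}-\kappa_{31}=\mathrm{Var}_\nu(\sigma_U^2).
$$

By (5.3) below, failure of (N) forces $\kappa_{22}=\kappa_{31}$. In this model, any variation in the within-stratum variance therefore gives a $\sqrt n$-consistent estimator.

## 4. Discussion

Matching is usually regarded as a way to control confounding. Our results show that it also carries information about measurement error. The same assay and the same relative risk act on many different exposure distributions. When these distributions are sufficiently interdependent, only one decomposition into an assay and a relative risk is consistent with all of them.

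The results have several limits. The units of the biomarker cannot be learned without an anchor, and recovering the curve itself requires $r(\cdot,z)$ to be one-to-one. Theorem 1 requires a common assay across strata, although Theorem 4 allows additive batch effects. We prove necessity of irreducibility only for finitely many exposure levels, and we do not prove that the range conditions are necessary. They enter because the operator that turns a control distribution into a case distribution is known only on a subspace, and the proof takes its powers.

Proposition 1 gives no rate, and the nonparametric inverse problem is generally ill posed. The estimator of Theorem 4 can be imprecise when the strata are nearly location shifts of one another. We have not studied finite-sample performance. Calibration samples should remain useful for precision, but under our conditions they are not needed to identify the association.

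## 5. Supplementary Material

### 5.1 Proof of Theorem 1

Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\nu)$, and use primes for $\mathcal M'$. For $f\in L^2(\nu)$, let $\tilde f=\bar E[f(U)\mid X,Z]$. Since $W$ is independent of $U$ given $(X,Z)$,

$$
\langle f,p_g\rangle=\bar E[\tilde f\,g(W,Z)],\qquad \langle f,q_g\rangle=\bar E[R\tilde f\,g(W,Z)]. \tag{5.1}
$$

**Lemma 1.** *Each of the spaces $\{p_g\}$, $\{q_g\}$ and $\{\bar E[\varphi(X,Z)\mid U]:\varphi\in L^2\}$ is dense in $H$.*

*Proof.* By (5.1), (C1) and (C2), each has orthogonal complement $\{f:\tilde f=0\}$. ∎

**Step 1: an isomorphism between the two models.** If $m\ge2$, then

$$
\int p_g^2\,d\pi=E[g(W_1,Z_1)g(W_2,Z_2)].
$$

If the strata are recorded, the same integral is the second moment of $E[g(W_1,Z_1)\mid V]$. In either case it is determined by the observed law.

By (C1), the norms of $L^2(\pi)$ and $L^2(\nu)$ are equivalent, and likewise in $\mathcal M'$. Hence $Jp_g=p'_g$ is well defined and extends to a bounded invertible operator $J:H\to H'$. Clearly $J1=1$.

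**Step 2: the isomorphism is unitary.** Let $a$ and $a'$ be the products built from the same $h,g_2,\dots,g_m$ in the two models. By (2.2),

$$
\langle q_{g_0},ap_g\rangle=\langle q'_{g_0},a'p'_g\rangle'.
$$

Taking $a=1$ and using continuity gives

$$
\langle q_{g_0},f\rangle=\langle q'_{g_0},Jf\rangle'\qquad(f\in H). \tag{5.2}
$$

Since $q_{g_0}\in H$ and $q'_{g_0}\in H'$, it follows that

$$
\langle q'_{g_0},JL_ap_g\rangle'=\langle q_{g_0},ap_g\rangle=\langle q'_{g_0},L'_{a'}Jp_g\rangle'.
$$

Lemma 1 now gives $JL_a=L'_{a'}J$. Taking adjoints gives $L_aJ^*=J^*L'_{a'}$, so $J^*J$ commutes with every $L_a$. Its spectral projections do too. By irreducibility, they are all $0$ or $I$, and $J^*J$ is a scalar.

The scalar is one, because $J1=1$ and $\nu,\nu'$ are probability measures. Thus $J$ is unitary, and (5.2) yields $Jq_g=q'_g$.

**Step 3: the case (B1).** Put $f_0=1$. Replacing $f_k$ by $\Pi f_k$ does not change $\tilde f_k$, so we may take $f_k\in H$. Let

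$$
\varphi'_k=\bar E'[(Jf_k)(U)\mid X,Z].
$$

By (5.1) and Step 2, for every bounded $g=g(W,Z)$,

$$
\bar E'[\varphi'_kg]=\langle f_k,p_g\rangle=\bar E[R^kg],\qquad
\bar E'[R'\varphi'_kg]=\langle f_k,q_g\rangle=\bar E[R^{k+1}g].
$$

Consequently $\bar E'[(R'\varphi'_k-\varphi'_{k+1})g]=0$ for all $g$. Condition (C2) for $\mathcal M'$ gives $\varphi'_{k+1}=R'\varphi'_k$. As $\varphi'_0=1$, we obtain $\varphi'_k=R'^k$, and so

$$
\bar E'[R'^kg]=\bar E[R^kg]\qquad\text{for all }k\text{ and }g.
$$

Both relative risks are bounded. By polynomial approximation, $(R,Z,W)$ has the same law under $\bar E$ and $\bar E'$.

**Step 4: the case (B2).** We have $\bar E[g]=\langle1,p_g\rangle=\bar E'[g]$, so $(W,Z)$ has the same law under $\bar E$ and $\bar E'$. The identities $Jp_g=p'_g$ and $Jq_g=q'_g$ therefore extend by continuity to square integrable $g$.

Put $g_0=1$. Condition (B2) gives $q_{g_k}=p_{g_{k+1}}$, and hence $q'_{g_k}=p'_{g_{k+1}}$. By completeness of the strata in $\mathcal M'$,

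$$
\bar E'[g_{k+1}\mid X,Z]=R'\,\bar E'[g_k\mid X,Z].
$$

Thus $\bar E'[g_k\mid X,Z]=R'^k$. Applying $Jp_g=p'_g$ to $g=g_kh(Z)$, with $h$ bounded, gives

$$
J\,\bar E[\chi(R,Z)\mid U]=\bar E'[\chi(R',Z)\mid U]
$$

for $\chi(y,z)=y^kh(z)$. The monotone class theorem extends this to all bounded Borel $\chi$. Taking inner products with $1$ shows that $(R,Z)$ has the same law in the two models.

Now suppose each $r(\cdot,z)$ is one-to-one. For bounded $g$, we can write $\bar E[g\mid X,Z]=\chi(R,Z)$. Then

$$
p'_g=Jp_g=\bar E'[\chi(R',Z)\mid U],
$$

and completeness of the strata gives $\bar E'[g\mid X,Z]=\chi(R',Z)$. So $(R,Z,W)$ also has the same law in the two models.

**Step 5: cases and controls.** By (2.1), the law of a case has density $R$ with respect to the law defining $\bar E$. Steps 3 and 4 thus prove (a) and the statement about cases in (b).

The law of a control has the bounded density $\tilde M=\bar E[M(U)\mid X,Z]$. Under the hypothesis of (b), we can write $\tilde M=\chi(R,Z)$. For every bounded $g$,

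$$
\bar E'[\tilde M'g]=E[g(W_1,Z_1)]=\bar E[\chi(R,Z)g]=\bar E'[\chi(R',Z)g].
$$

By (C2), $\tilde M'=\chi(R',Z)$. The two laws of $(R_1,Z_1,W_1)$ therefore agree. ∎

### 5.2 Proof of Theorem 2

Let $\Gamma$ be the orthogonal projection onto a closed invariant subspace, and put $e=\Gamma1$. Since the $L_a$ are self-adjoint, $\Gamma$ commutes with all of them.

**(a)** For $f=p_g$, both $f$ and $f^2$ are admissible choices of $a$. First,

$$
\Gamma f=\Gamma L_f1=L_fe=\Pi(fe).
$$

Second,

$$
\|fe\|^2=\langle\Gamma1,L_{f^2}\Gamma1\rangle=\langle e,L_{f^2}1\rangle=\langle f,\Pi(fe)\rangle=\|\Gamma f\|^2.
$$

Projection onto $H$ thus preserves the norm of $fe$, so $\Gamma f=fe$. By passing to almost surely convergent subsequences, we extend this identity to every $f\in H$.

Taking $f=e$ gives $e=e^2$. Hence $\Gamma$ is multiplication by an indicator $1_A$ with $1_AH\subseteq H$. If the strata are connected, $\Gamma$ is $0$ or $I$.

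Conversely, if $1_AH\subseteq H$, then $H=1_AH\oplus1_{A^c}H$, and both summands are invariant under every $L_a$.

**(b)** On $\{p_g\}$, define $T(f_1,f_2,f_3)=\int f_1f_2f_3\,d\nu$. A symmetric multilinear form on a Euclidean space attains its norm on the diagonal (Banach, 1938). Hence, for centered arguments,

$$
|T(f_1,f_2,f_3)|\le\eta\,\|f_1\|\|f_2\|\|f_3\|.
$$

It follows that $T$ extends continuously to $H^3$, with the same bound for centered arguments. Commutation with the $L_{p_g}$ gives $T(f_1,\Gamma f_2,f_3)=T(f_1,f_2,\Gamma f_3)$. In particular,

$$
T(e,f_1,f_2)=\langle f_1,\Gamma f_2\rangle.
$$

Suppose $\Gamma\ne0,I$. The last identity shows that $e\ne0,1$, so $\alpha=\langle e,1\rangle=\|e\|^2$ lies in $(0,1)$. Replacing $\Gamma$ by $I-\Gamma$ if necessary, we may assume that its rank is at least two.

Choose a unit vector $f$ in its range that is orthogonal to $e$. Then $f$ is centered, since $\langle f,1\rangle=\langle f,e\rangle$. Put

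$$
s=\frac{e-\alpha}{\sqrt{\alpha(1-\alpha)}},\qquad y=\sqrt{\frac{1-\alpha}{\alpha}}.
$$

Then $s$ is a centered unit vector, $T(s,f,f)=y$ and $T(s,s,s)=y-1/y$. Hence $y\le\eta$ and $1/y\le2\eta$. This forces $2\eta^2\ge1$, a contradiction. ∎

### 5.3 Proof of Theorem 3

**Sufficiency.** The matrix $\int F_uF_u^T\,d\nu$ is invertible, so (B1) holds. By Lemma 1, $p_g=0$ if and only if $\langle q_{g_0},p_g\rangle=0$ for every $g_0$. By (2.2), this is a property of the observed law.

Thus $J$ is a well-defined bijection for every $m$ and $V$. It is bounded because $W$ has finitely many values. Steps 2, 3 and 5 of Section 5.1 now apply.

**Necessity.** Let $\Gamma\ne0,I$ be an orthogonal projection commuting with all the $L_a$. The map $\varphi\mapsto\varphi^TF_U$ is a bijection from $\mathbb R^d$ onto $H$. For small $t\ne0$, define a matrix $S$ by

$$
\varphi^TSF_U=(I+t\Gamma)(\varphi^TF_U).
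$$

Its eigenvalues are $1$ and $1+t$.

In the integral $\int h(V)f_0\cdots f_m\,d\nu$, with $f_i\in H$, commutation allows $\Gamma$ to be moved from any factor to $f_0$. Therefore

$$
\int h(V)\,(SF_U)^{\otimes(m+1)}\,d\nu=\int h(V)\,(S^{m+1}F_U)\otimes F_U^{\otimes m}\,d\nu.
$$

Let $D=\mathrm{diag}(r)$, and regard $K$ as a matrix whose columns are probability vectors. The observed moments (2.2) can then be written as

$$
\int h(V)\,(KDS^{-(m+1)}SF_U)\otimes(KSF_U)^{\otimes m}\,d\nu.
$$

Since $D$ has distinct eigenvalues, we have $DS^{-(m+1)}=ND'N^{-1}$ with $D'$ diagonal and the columns of $N$ summing to one. Moreover, $N\to I$ and $D'\to D$ as $t\to0$.

For small $t$, the matrix $K'=KN$ is positive and stochastic, and has rank $d$. Also $N^{-1}SF_u=\gamma_uF'_u$ for a probability vector $F'_u$ and a scalar $\gamma_u>0$ that tends to one uniformly. Put

$$
c=\int\gamma^{m+1}\,d\nu,\qquad \nu'=\gamma^{m+1}\nu/c,\qquad \mathrm{diag}(r')=cD',\qquad \pi'=M'\nu'.
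$$

Substitution shows that this model has the same moments (2.2). In particular, $\pi'$ has mass one.

Suppose the law of $(R_0,W_0)$ were unchanged. For small $t$, this would force $r'=r$ and $K'=K$. Then $N=I$ and $S^{m+1}=cI$, which contradicts the eigenvalues of $S$. ∎

### 5.4 Proof of Proposition 1

The parameter space for $(r,K,\pi)$ is compact when $\pi$ is given the weak topology. For bounded Lipschitz $g_i$, write $Kg_i(x)=\int g_i\,dK(\cdot\mid x)$. The function

$$
(r,K,F)\mapsto\frac{\int r\,Kg_0\,dF}{\int r\,dF}\prod_{i=1}^m\int Kg_i\,dF
$$

is continuous on a compact space. Hence the model law is weakly continuous in $(r,K,\pi)$.

The empirical law converges almost surely to the true law, and the minimized distance is at most the distance between them. Every limit point of the estimator therefore has the true observed law. It also satisfies (C1) and (C2).

By Corollary 1, its $r$ and $K$ equal the true ones almost everywhere, up to the scale of $r$. Continuity, full support and $r(0)=1$ give equality everywhere. Compactness then yields convergence. ∎

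### 5.5 Proof of Theorem 4

**(a)** Let $m_u(s)=E[\exp(s^TX_1^*)\mid U=u]$, and let $\kappa$ be the cumulant generating function of the error. Given $U=u$, the variable $X_0^*$ has moment generating function $m_u(s+\beta)/m_u(\beta)$. Hence

$$
\ell(s,t)=\kappa(s)+\kappa(t)+\Lambda(s+\beta,t),\qquad
\Lambda(s,t)=\log\int \frac{m_u(s)m_u(t)}{m_u(\beta)}\,\pi(du). \tag{5.3}
$$

The mixed derivative removes $\kappa$, and $\Lambda$ is symmetric. With $\delta=b-\beta$, it follows that

$$
C(t-b,s+b)^T=C(s+\delta,t-\delta).
$$

Thus $b=\beta$ is a solution, and failure of (N) produces other solutions.

Conversely, suppose $b$ is a solution. Then $\lambda\mapsto C(s+\lambda\delta,t-\lambda\delta)$ has period one. This function is the covariance of $X_0^*$ and $X_1^*$ under the weights

$$
\exp(s^TX_0^*+t^TX_1^*+\lambda\Delta),\qquad \Delta=\delta^T(X_0^*-X_1^*).
$$

Its derivative in $\lambda$ is the joint third central moment of $X_0^*$, $X_1^*$ and $\Delta$ under these weights. By boundedness, the norm of the derivative is at most a constant times $E_\lambda|\Delta-E_\lambda\Delta|$.

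As $\lambda\to\infty$, the weighted law of $\Delta$ concentrates at its essential supremum, so the derivative tends to zero. A periodic function that tends to zero vanishes identically. Hence $C$ is constant in the direction $(\delta,-\delta)$, and (N) gives $\delta=0$.

**(b)** Let $\dot C_k=(\partial_{s_k}-\partial_{t_k})C$. The influence function of $\hat C(s,t)$ is

$$
\zeta(s,t)=e^{s^TW_0+t^TW_1-\ell(s,t)}\big\{(W_0-\partial_s\ell)(W_1-\partial_t\ell)^T-C(s,t)\big\}.
$$

With the Frobenius inner product, define

$$
G_{kl}=\int_{\mathcal D}\langle\dot C_k,\dot C_l\rangle\,ds\,dt,\qquad
\psi_k=\int_{\mathcal D}\big\langle\dot C_k(s,t),\,\zeta(t-\beta,s+\beta)^T-\zeta(s,t)\big\rangle\,ds\,dt. \tag{5.4}
$$

The function $C$ is real analytic, so identities that hold on $\mathcal D$ hold everywhere. By (a), the population criterion vanishes only at $\beta$. If $\delta^TG\delta=0$, then $\sum_k\delta_k\dot C_k$ vanishes identically, and (N) gives $\delta=0$. Thus $G$ is positive definite.

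All exponential moments of $(W_0,W_1)$ are finite. On a compact set, each derivative of $\exp(s^TW_0+t^TW_1)$ is therefore Lipschitz in $(s,t)$ with a square integrable envelope and Lipschitz constant. The empirical moment generating function and each of its derivatives converge uniformly on compact sets at rate $n^{-1/2}$.

Consequently, $\hat C$ and its first two derivatives converge at that rate. Uniformly on compact sets,

$$
\hat C-C=n^{-1}\sum_{j=1}^n\zeta_j+O_p(n^{-1}),
$$

where $\zeta_j$ is the value of $\zeta$ for pair $j$.

The sample criterion converges uniformly on $\Theta$, so $\hat\beta$ is consistent. Half its gradient at $\beta$ is $n^{-1}\sum_j\psi_j+O_p(n^{-1})$, where $\psi_j$ is the vector $\psi$ for pair $j$. Half its Hessian converges to $G$ uniformly on shrinking neighborhoods of $\beta$. Expanding the first-order condition gives

$$
\sqrt n(\hat\beta-\beta)=-G^{-1}n^{-1/2}\sum_{j=1}^n\psi_j+o_p(1).
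$$

The $\psi_j$ are independent and identically distributed, with mean zero and finite variance. The central limit theorem completes the proof. ∎
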